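\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\d{{\rm d}}
\def\pr{{\rm pr}}
\def\Pn{\mathbb P_n}

\begin{document}
\title{\bf Sharp conditions for efficiency of nonparametric maximum likelihood with incomplete data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An invertible information operator gives a finite information bound, but does not show that maximum likelihood attains it. We determine the further moment condition needed in missing-data models where each subject is fully observed with probability at least $\delta>0$. The sample space is arbitrary, and the likelihood need only be measurable in the missing variable. Let $K$ be the ratio of the conditional to the marginal density of that variable given an incomplete observation. If the integral part of the information operator is compact, the maximum likelihood estimator supported on the complete cases is efficient whenever $K$ has a moment of order above $1/2$. Without compactness, $1/2$ is replaced by an explicit function of $\delta$, which changes form at $\delta=1/2$. Both exponents are sharp: below them, root-$n$ consistency can fail. The results rest on a finite-sample expansion whose constant depends only on $\delta$.
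\end{abstract}

\section{Introduction}
In a smooth, identifiable parametric model with compact parameter space, a nonsingular information matrix makes the maximum likelihood estimator efficient. In a semiparametric model the matrix becomes an operator. Mao (2018) calculated this operator for log-likelihoods of the form
\begin{equation}\label{eq:mao}
r(\theta)+f\Big\{\int g(z;\theta)\,\d\eta(z)\Big\}+L(\log\dot\eta),
\end{equation}
where $\theta$ is Euclidean, $\eta$ is an unknown measure with density $\dot\eta$, and $L$ is linear. The operator for $\eta$ is a multiplication plus an integral operator. In his Category 1 the first part is invertible and the second compact, and local identifiability then gives positive efficient information. The usual purpose of such a calculation is to conclude that maximum likelihood is efficient, and that conclusion has required a separate argument.

We study this step for the general missing-data model. A variable $Z$ with unknown law $\eta$ is observed exactly with conditional probability at least $\delta$. Otherwise it is seen through a kernel, which may depend on $\theta$. Censoring, measurement error with a validation sample, and regression with missing covariates are examples.

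The closest general result is due to van der Laan \& Gill (1999). For nonparametric models with coarsening at random, they showed that maximum likelihood is efficient if certain empirical process conditions hold and the censored regions contain enough complete observations. Related results cover combined direct and indirect samples (Vardi \& Zhang, 1992; van der Vaart, 1994) and mismeasured or missing covariates (Murphy \& van der Vaart, 2001; Zhang \& Rockette, 2005). These analyses use order structure, smoothness, or Donsker assumptions to control the likelihood as $\eta$ varies. Some restriction is needed, since maximum likelihood is inconsistent under bivariate right censoring (van der Laan, 1996). For other estimators, Bickel \& Ritov (1993) obtained efficiency from direct and indirect samples under weak conditions, and Zou et al.\ (2026) obtained convergence rates under general missingness at random.

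In this paper we quantify how many complete observations are enough, and show that the empirical process conditions can be dropped. Let $K$ be the conditional density of $Z$ given an incomplete observation, taken with respect to $\eta$ and evaluated at $Z$. If the observation is a region $S$ containing $Z$, then $K=1/\eta(S)$. There are two cases.
\begin{description}
\item[] Compact case: in Category 1, the estimator is efficient if $E(K^\alpha)<\infty$ for some $\alpha>1/2$.
\item[] General case: it is efficient if $E(K^\alpha)<\infty$ for some $\alpha>\alpha_\delta$, where
\begin{equation}\label{eq:alpha}
\alpha_\delta=\frac1{1+\beta_\delta},\qquad
\beta_\delta=\inf_{x>0}\frac1x\sinh^{-1}\Big\{\Big(\frac{\delta}{1-\delta}\Big)^{1/2}\cosh x\Big\}.
\end{equation}
\end{description}
Neither exponent can be lowered. In particular, membership of Category 1 does not imply root-$n$ consistency. We have $0<\beta_\delta\le1$, with equality exactly when $\delta\ge1/2$. At $\delta=0.25$, $0.1$ and $0.01$, the exponent $\alpha_\delta$ is about $0.57$, $0.68$ and $0.87$.

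\section{The general theory}
Let $Z$ take values in any measurable space with measurable singletons. Given $Z=z$, the observation $X$ has law
\[P_\theta(\d x\mid z)=\exp\{\lambda_\theta(x,z)\}P_{\theta_0}(\d x\mid z),\qquad\lambda_{\theta_0}=0.\]
An indicator $R=R(X)$ marks the complete cases, on which $Z$ is a measurable function of $X$. The true parameter is $(\theta_0,\eta)$, the true law of $X$ is $P$, and throughout
\[\pi(z)=\pr(R=1\mid Z=z)\ge\delta,\qquad 0<\delta<1.\]
Unless stated otherwise, the incomplete observations are dominated. That is, $P_{\theta_0}(\d x\mid z)=g(x,z)\nu(\d x)$ on $\{R=0\}$, with $g$ jointly measurable and $\nu$ $\sigma$-finite. The log-likelihood at $(\theta,\mu)$ is
\begin{equation}\label{eq:lik}
R\big[\lambda_\theta(X,Z)+\log\mu\{Z\}\big]+(1-R)\log\int e^{\lambda_\theta(X,z)}g(X,z)\,\d\mu(z),
\end{equation}
an instance of \eqref{eq:mao}. Factors of $g$ that depend only on $x$ play no role, so a mechanism that coarsens at random need not be known.

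Given $n$ independent observations, $(\hat\theta,\hat\eta)$ maximizes the sum of \eqref{eq:lik} over $\theta$ and over distributions supported on the completely observed values. An incomplete observation with zero likelihood under all such distributions is omitted. If there is no complete case, the estimator is arbitrary. Write $\ell_n(\theta)$ for the profile log-likelihood. A maximizer over all distributions, with no observation omitted, will be called unrestricted.

Write $\mu a=\int a\,\d\mu$, let $\|\cdot\|_p$ be the norm of $L_p(\eta)$, and let $\Pn$ denote the sample average. For incomplete $x$ put $k(x,z)=g(x,z)/\int g(x,\cdot)\,\d\eta$, and for complete $x$ put $k=0$. Define
\[K=k(X,Z),\qquad\epsilon_n=n^{-1}+E\{\min(1,K/n)\}.\]
If $E(K^\alpha)<\infty$ with $\alpha\le1$, then $\epsilon_n=O(n^{-\alpha})$.

The score operator is $Ba=E\{a(Z)\mid X\}$, and its adjoint $B^*$ is conditional expectation given $Z$. On $L_2(\eta)$ the information operator is
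\[A=B^*B=\pi+\kappa,\]
where $\kappa$ has kernel $\int k(x,z)k(x,z')\,\d P(x)$ and trace $E(K)$. Since $A\ge\delta$, the direction $\tilde a=A^{-1}a$ exists for each $a\in L_2(\eta)$. It need not be bounded when $a$ is, and its integrability is the source of \eqref{eq:alpha}.

\begin{lemma}\label{lem:Lp}
Let $2<p<\infty$.
(a) If $1-2/p<\beta_\delta$, then $\|\tilde a\|_p\le C\|a\|_p$, with $C$ depending only on $\delta$ and $p$.
(b) If $\kappa$ is compact on $L_2(\eta)$, then $A^{-1}$ is bounded on $L_p(\eta)$.
\end{lemma}
\begin{proof}
(a) Let $X'$ be an observation that is complete with probability $(\pi-\delta)/(1-\delta)$ and otherwise has density $g/(1-\delta)$. Put $Tb=E\{b(Z)\mid X'\}$ and $y_0=\{\delta/(1-\delta)\}^{1/2}$. Then $A=(1-\delta)(y_0^2+T^*T)$.

Let $J(b)=|b|^{p-2}b$. For real $b$ and $f$, the substitution $|b/f|=e^{2x/p}$ gives
\[|J(b)f-J(f)b|\le M_p(|b|^p+|f|^p),\qquad M_p=\max_{x\ge0}\frac{\sinh\{(1-2/p)x\}}{\cosh x}<y_0.\]
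For $y\ge y_0$ and $b\in L_p(\eta)$, put $f=Tb/y$ and $a'=(y^2+T^*T)b$. Since $E\{J(f)b\}=yE|f|^p$,
\[y^{-1}E\{J(b)a'\}=yE(|b|^p+|f|^p)+E\{J(b)f-J(f)b\}\ge(y-M_p)\|b\|_p^p.\]
By H\"older's inequality, $\|a'\|_p\ge y(y-M_p)\|b\|_p$. The operator $y^2+T^*T$ is invertible on $L_p$ for $y>1$. The uniform lower bound allows this inverse to be continued by Neumann series down to $y_0$.

(b) An operator that is compact on $L_2$ and bounded on $L_\infty$ is compact on $L_p$ for $2<p<\infty$ (Krasnosel'skii, 1960). Since $A$ is one-to-one, the Fredholm alternative applies.
\end{proof}

Reduction to a two-point inequality is a known device for symmetric Markov operators (see Haase et al., 2016). The constant $M_p$ also occurs in the theory of numerical radii (Mart\'in et al., 2011).

Our first theorem requires nothing beyond the definition of the model. It and the remaining results of this section are proved in the Appendix.

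\begin{theorem}\label{thm:finite}
Suppose that $\theta$ is known. There is a constant $C$, depending only on $\delta$, such that for all $n$, all bounded measurable $a$ and all $p\in[2,\infty]$,
\[E\big|\hat\eta a-\Pn B\tilde a\big|\le C\big(\|a\|_\infty\,\epsilon_n+\|\tilde a\|_p\,\epsilon_n^{1-1/p}\big).\]
\end{theorem}

Here $\|a\|_\infty$ may be read as the supremum of $|a|$. For unknown $\theta$, let dots denote derivatives in $\theta$, and put
\[s=\dot\lambda_{\theta_0},\quad\dot l=E(s\mid X),\quad v=B^*\dot l,\quad\tilde l=\dot l-B\tilde v,\quad\tilde I=E(\tilde l\,\tilde l^\T).\]
The last two are the efficient score and information. We assume regularity in $\theta$ only.

\begin{condition}[Smoothness in $\theta$]\label{c:smooth}
The parameter set is a compact convex subset of $\mathbb R^d$ with $\theta_0$ in its interior. The first three derivatives of $\lambda_\theta(x,z)$ in $\theta$ exist and are bounded uniformly in $(\theta,x,z)$.
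\end{condition}
\begin{condition}[Identifiability]\label{c:id}
If $(\theta,\mu)$ gives $X$ the law $P$, then $\theta=\theta_0$. If $h^\T\dot l+Ba=0$ almost surely for some $a\in L_2(\eta)$, then $h=0$.
\end{condition}
The second part of Condition \ref{c:id} is equivalent to positive definiteness of $\tilde I$. We allow $d=0$, in which case both conditions are void.

\begin{theorem}\label{thm:main}
Assume Conditions \ref{c:smooth} and \ref{c:id}. Suppose that $E(K^\alpha)<\infty$ for some $\alpha>\alpha_\delta$, or for some $\alpha>1/2$ if $\kappa$ is compact. Then, for every bounded measurable $a$,
\begin{align}
\hat\theta-\theta_0&=\tilde I^{-1}\Pn\tilde l+o_P(n^{-1/2}),\label{eq:theta}\\
\hat\eta a-\eta a&=\Pn\big\{B\tilde a-\eta a-\eta(v^\T\tilde a)\tilde I^{-1}\tilde l\big\}+o_P(n^{-1/2}).\label{eq:eta}
\end{align}
Thus both estimators are regular, asymptotically normal and efficient. Moreover, $2\{\ell_n(\hat\theta)-\ell_n(\theta_0)\}$ converges in distribution to $\chi^2_d$.
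\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $\delta\in(0,1)$ and $0<\alpha<\alpha_\delta$, there is a model with $d=0$, $\pi\ge\delta$ and $E(K^\alpha)<\infty$, and an event $F$, such that
\[n^{1/2}|\hat\eta(F)-\eta(F)|\to\infty\]
in probability along a subsequence. The same holds for every unrestricted maximum likelihood estimator. If $\alpha<1/2$, the model can be chosen with $\kappa$ compact.
\end{theorem}

\begin{remark}\label{rem:end}
If $\delta>1/2$, then $1-A$ has norm at most $2(1-\delta)<1$ on $L_\infty(\eta)$. The proof of Theorem \ref{thm:main} then works with $p=\infty$ and needs only $\epsilon_n=o(n^{-1/2})$. Hence $E(K^{1/2})<\infty$ suffices.
\end{remark}

When $\kappa$ has finite trace, the estimator inherits the uniform central limit theorems of the complete-data empirical distribution.

\begin{corollary}\label{cor:trace}
Assume Conditions \ref{c:smooth} and \ref{c:id} and $E(K)<\infty$.
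(a) Expansion \eqref{eq:eta} holds for all $a\in L_2(\eta)$. For every $\eta$-Donsker class $\mathcal F$ with $\sup_{\mathcal F}|\eta a|<\infty$, the process $n^{1/2}(\hat\eta-\eta)$ converges weakly in $\ell^\infty(\mathcal F)$ to the corresponding Gaussian process.
(b) If $d=0$ and the functions $k(\cdot,z)$ form a $P$-Glivenko--Cantelli class, then $\hat\eta$ is the unique unrestricted estimator with probability tending to one.
\end{corollary}

Because our bounds are uniform over models, domination can be removed by grouping the data. The grouped likelihood requires the observation kernel to be known up to $\theta$.

\begin{corollary}\label{cor:group}
Assume Conditions \ref{c:smooth} and \ref{c:id}, but neither domination nor a moment condition. Replace each incomplete observation by its cell in a partition of $\{R=0\}$ into $N_n$ sets. Suppose that the partitions are nested and generate the $\sigma$-field, and that $N_n=O(n^{1-\alpha})$ for some $\alpha\in(\alpha_\delta,1)$. Then the grouped-data estimator satisfies the conclusions of Theorem \ref{thm:main}, with the influence functions of the ungrouped model.
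\end{corollary}

\section{Applications}
\subsection{Censored data}
Suppose that the data are coarsened at random and that an incomplete observation is a region $S$ with $\eta(S)>0$. By Theorem \ref{thm:main}, all bounded linear functionals are estimated efficiently if
\[\pr\{R=0,\ \eta(S)\le t\}=O(t^\alpha)\quad(t\to0)\]
for some $\alpha>\alpha_\delta$. The regions may have any shape. For half-lines, as in right or double censoring, the condition is automatic: since $Z\in S$, the probability is at most $2t$. For rectangles in $\mathbb R^D$ with $E(K)<\infty$, both parts of Corollary \ref{cor:trace} apply, because $k(\cdot,z)$ is a fixed integrable function times an indicator from a Vapnik--Chervonenkis class.

Multivariate right censoring is in general undominated. Let $Z\in(0,1]^D$ be censored by an independent, observed vector $U$, with $\pr(\min_jU_j\ge1)\ge\delta$ and $\pr(U_j=Z_j<1)=0$ for each $j$. Van der Laan (1996) proposed the following reduction for $D=2$ and proved efficiency for sufficiently slowly refined grids. Round $U$ down to a dyadic grid with $N_n\uparrow\infty$ intervals per axis, and censor there. In each incomplete observation, replace the uncensored coordinates by their grid intervals.

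Each rounded $U$ is compatible with $O(N_n^{D-1})$ rectangles, so $E(K)=O(N_n^{D-1})$. The reduced score operators converge strongly to $B$ by martingale convergence, and their influence functions converge as in the proof of Corollary \ref{cor:group}. Theorem \ref{thm:finite} and Lemma \ref{lem:Lp} now give efficiency for the original data whenever $N_n^{D-1}=O(n^{1-\alpha})$ with $\alpha>\alpha_\delta$. Neither $Z$ nor $U$ needs a density.

\subsection{Inverse problems with a validation sample}
Let $Z\in\mathbb R^D$ be observed with probability $\delta$. Otherwise one sees $Z+e$, where $e$ is independent noise with a known bounded density. If $p_0$ is the density of $Z+e$, then $E(K^\alpha)\le C\int p_0^{1-\alpha}$. By H\"older's inequality, this is finite when $Z+e$ has a moment of order above $D\alpha/(1-\alpha)$. A moment of order above $D/\beta_\delta$ therefore gives efficiency, even if the noise density is nowhere continuous.

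\subsection{Regression models with missing covariates}
In the model of Lawless et al.\ (1999) and Mao (2018, \S3.4), the outcome has density $p_\theta(y\mid z)$. An incomplete observation consists of $Y$ and a function $G(Z)$, and the selection probability depends on these and is at least $\delta$. Let $Y$ take finitely many values and assume Conditions \ref{c:smooth} and \ref{c:id}; the first holds for logistic regression with bounded regressors.

If $G(Z)$ is discrete with probabilities $p_1,p_2,\ldots$, then $E(K^\alpha)\le C\sum_jp_j^{1-\alpha}$. Convergence of this series for some $\alpha\in(\alpha_\delta,1)$ gives efficiency and valid profile likelihood intervals, with unknown selection probabilities. If $G(Z)$ is continuous, the model is undominated. When the selection probabilities are fixed by design, Corollary \ref{cor:group} attains the information bound without any smoothness of the covariate distribution.

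\section{Remarks}
For model \eqref{eq:lik}, passing from the information operator to efficiency takes one further calculation, that of a moment of $K$. The proof compares $\hat\eta$ with the inverse probability weighted empirical distribution and uses concavity in the weights. Rigollet \& Stromme (2025) similarly used concavity in place of empirical process theory, for entropic optimal transport with bounded cost. Here the kernel is unbounded and the likelihood is not uniformly strongly concave. Lemma \ref{lem:trim} below deals with both difficulties.

Theorem \ref{thm:sharp} shows that the exponents are best possible over the class of models. It does not make the moment condition necessary in each model, and its examples are not coarsened at random. Apart from Remark \ref{rem:end}, we leave the boundary exponents open. We have not treated unbounded scores for $\theta$, hazard regression models, or Mao's Category 2.

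\appendix
\section*{Appendix}
\subsection*{Preliminary lemmas}
Let $\mathcal C$ index the complete cases and $\mathcal J$ the retained incomplete ones, and put $n'=|\mathcal C|+|\mathcal J|$. For a function $c(x,z)$ write $c_{ji}=c(X_j,Z_i)$ and
\[\bar c(z)=E\{(1-R)c\mid Z=z\}=\int c(x,z)k(x,z)\,\d P(x).\]
Put $u_i=R_i/\pi(Z_i)$, $m_{ji}=k_{ji}u_i/n$ and $\lambda_{ji}=\lambda_\theta(X_j,Z_i)$. We call $j$ a row and $i$ a column.

Up to a constant, $\ell_n(\theta)$ is the maximum over $w>0$ of
\[\Phi(\theta,w)=\sum_{i\in\mathcal C}(\lambda_{ii}+\log w_i-w_i)+\sum_{j\in\mathcal J}\log\sum_{i\in\mathcal C}k_{ji}e^{\lambda_{ji}}w_i.\]
The Hessian in $w$ is negative definite, so the maximizer is unique, smooth in $\theta$, and equal on tied values of $Z_i$. It satisfies
\begin{equation}\label{eq:self}
w_i=1+\sum_{j\in\mathcal J}q_{ji},\qquad q_{ji}=\frac{k_{ji}e^{\lambda_{ji}}w_i}{\sum_{i'}k_{ji'}e^{\lambda_{ji'}}w_{i'}}.
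\end{equation}
Let $\mu_\theta$ put mass $w_i/n$ at $Z_i$, so that $\hat\eta=(n/n')\mu_{\hat\theta}$. Write $w_i=u_i(1+h_i)$. Then $\delta\le1+h_i\le n$.

The first lemma discards a few rows so that the remaining row and column sums are controlled. This is only a device of proof; the estimator is unchanged.

\begin{lemma}\label{lem:trim}
Fix $\xi\in(0,1/2]$ and a function $0\le\omega(x,z)\le1$. The incomplete cases can be split into random sets $\mathcal G$ and $\mathcal B$ so that the quantities
\[\rho_j(c)=\sum_im_{ji}c_{ji}-E(c\mid X_j),\qquad\sigma_i(c)=\sum_{j\in\mathcal G}m_{ji}c_{ji}-u_i\bar c(Z_i)\]
have the following properties, with $C$ depending only on $\delta$ and $\xi$.
\begin{description}
\item[](a) $|\rho_j(1)|\le\xi$ for $j\in\mathcal G$, and $\max\{\sigma_i(1),\sigma_i(\omega)\}\le\xi u_i$ for all $i$.
\item[](b) If $|c|\le1$, then $E\{|\mathcal B|+\sum_{j\in\mathcal G}\rho_j(c)^2+\sum_i\sigma_i(c)^2\}\le Cn\epsilon_n$.
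\item[](c) If also $E(c\mid X)=0$, then $E|\sum_i\sigma_i(c)|\le Cn\epsilon_n$.
\end{description}
\end{lemma}
\begin{proof}
Define $m'_{ji}$, $\rho'_j$ and $\sigma'_i$ with $k'=kI(k\le n)$ in place of $k$, using all incomplete rows. Given subject $j$, $\rho'_j(c)$ is a sum of independent terms. Its mean is at most $n^{-1}+\pr(K>n\mid X_j)$ in absolute value, and its variance is at most $(n\delta)^{-1}E\{KI(K\le n)\mid X_j\}$. The same calculation applies to columns, conditioning on subject $i$. Hence
\begin{equation}\label{eq:prime}
E\Big\{\sum_j\rho'_j(c)^2+\sum_i\sigma'_i(c)^2\Big\}\le Cn\epsilon_n.
\end{equation}

Put $j$ in $\mathcal B$ if $|\rho'_j(1)|>\xi$ or if $k_{ji}>n$ for some $i\in\mathcal C$. The expected number of these rows is at most $Cn\epsilon_n$, by \eqref{eq:prime} and the inequality $n^2(P\times\eta)(k>n)\le n\,\pr(K>n)$.

Next condition on a complete case $i$. For $j\ne i$ and $r=0,1,\ldots$, put
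\[\zeta_j=k'_{ji}\omega_{ji}/n\in[0,1],\qquad T_r=\sum_j\zeta_jI(\zeta_j\le2^{-r}).\]
Whenever $T_r>\bar\omega(Z_i)+\xi$, add to $\mathcal B$ the rows with $2^{-r-1}<\zeta_j\le2^{-r}$. As $T_r$ decreases to zero, the remaining $\zeta_j$ sum to at most $\bar\omega(Z_i)+\xi$. Since $ET_r\le\bar\omega(Z_i)\le1$, the number of rows added is at most
\[\sum_r2^{r+1}T_rI(T_r-ET_r>\xi)\le C\sum_r2^r(T_r-ET_r)^4.\]
Let $e=E\{\min(1,K/n)\mid Z=Z_i\}$. The variance of $T_r$ is at most $\min(2^{-r},e)$, so the expectation of the last display is at most
\[C\sum_r2^r\{4^{-r}e+3\min(2^{-r},e)^2\}\le Ce.\]
Do this for each $i\in\mathcal C$, and again with $1$ in place of $\omega$. This gives (a) and $E|\mathcal B|\le Cn\epsilon_n$.

On $\mathcal G$ we have $\rho_j=\rho'_j$. Put $D_i=\sum_{j\in\mathcal B}m'_{ji}$. Then
\begin{equation}\label{eq:deleted}
|\sigma_i(c)-\sigma'_i(c)|\le D_i,\qquad\sum_iD_i\le2|\mathcal B|+\sum_j\rho'_j(1)^2.
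\end{equation}
By (a), $|\sigma_i(c)|\le C$. Considering $D_i\le1$ and $D_i>1$ separately gives $\sigma_i(c)^2\le C\{\sigma'_i(c)^2+D_i\}$, and (b) follows.

For (c), put $\varphi_{ji}=k'_{ji}c_{ji}u_i$, so that $\sum_i\sigma'_i(c)=n^{-1}\sum_{j\ne i}\varphi_{ji}-\sum_iu_i\bar c(Z_i)$. The conditional means of $\varphi_{ji}$ given subjects $j$ and $i$ are, respectively,
\[-E\{cI(K>n)\mid X_j\},\qquad u_i\bar c(Z_i)-u_iE\{cI(K>n)\mid Z_i\}.\]
In Hoeffding's decomposition, the constant and linear terms therefore differ from $\sum_iu_i\bar c(Z_i)$ by at most $Cn\epsilon_n$ in mean absolute value. The degenerate term has second moment at most $2E(\varphi_{12}^2)\le2n\epsilon_n/\delta$. Since $n\epsilon_n\ge1$, \eqref{eq:deleted} completes the proof.
\end{proof}

Omitted rows belong to $\mathcal B$, so
\begin{equation}\label{eq:norm}
|\hat\eta a-\mu_{\hat\theta}a|\le\sup|a|\,|\mathcal B|/n.
\end{equation}
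From now on $\vartheta=\theta-\theta_0$ and $t=|\vartheta|$. The letter $W$ denotes a nonnegative random variable, free of $\theta$, with $EW\le C\epsilon_n$. It may change between occurrences and depend on the test function. In the next two lemmas Condition \ref{c:smooth} is assumed, and constants depend only on $\delta$ and the bounds in that condition. Both hold simultaneously for all $t\le t_0$, where $t_0>0$ is such a constant.

The function $\psi(x)=x^2/(1+|x|)$ is even and convex. It satisfies $\psi(Cx)\le C^2\psi(x)$ for $C\ge1$, and
\begin{equation}\label{eq:psi}
\max\{\psi(x+y),\ \min(1,|x|)|y|\}\le2\psi(x)+2\psi(y).
\end{equation}
Define the fitted complete-data average $Q_\theta c=n^{-1}(\sum_{i\in\mathcal C}c_{ii}+\sum_{j\in\mathcal J}\sum_iq_{ji}c_{ji})$.

\begin{lemma}\label{lem:expand}
We have $n^{-1}\sum_i\psi(h_i)\le Ct^2+W$. If $|c|\le1$ and $c^\circ=c-E(c\mid X)$, then
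\begin{equation}\label{eq:master}
\big|Q_\theta c-\Pn E(c\mid X)-\mu_\theta\overline{c^\circ}-\vartheta^\T E(c^\circ s)\big|\le Ct^2+W.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:trim} with $\omega=1$. Over $j\in\mathcal G$, the row sums of $m_{ji}$ lie in $[1/2,3/2]$ and the column sums are bounded. Put
\[S_j=\sum_im_{ji}e^{\lambda_{ji}},\qquad V_j=\sum_im_{ji}e^{\lambda_{ji}}(1+h_i).\]
Multiply \eqref{eq:self} by $h_i/(1+h_i)$ and sum over $i$. A row in $\mathcal B$ contributes at most one. A row in $\mathcal G$ contributes $1-S_j/V_j\le V_j/S_j-1$. Hence
\[\sum_i\frac{h_i^2}{1+h_i}\le|\mathcal B|+\sum_id_ih_i,\qquad d_i=\sum_{j\in\mathcal G}\frac{m_{ji}e^{\lambda_{ji}}}{S_j}-(u_i-1).\]
As $u_i-1=u_i\{1-\pi(Z_i)\}$ on $\mathcal C$, we have $|d_i-\sigma_i(1)|\le C\sum_{j\in\mathcal G}m_{ji}\{t+|\rho_j(1)|\}$, with $C$ free of $\xi$. Choose $\xi$ and $t_0$ so small that $d_i\le1/4$. The Cauchy--Schwarz inequality gives $n^{-1}\sum_id_i^2\le Ct^2+W$. Considering $h_i\le1$ and $h_i>1$ separately,
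\[d_ih_i\le d_i^2+\frac{h_i^2}{2(1+h_i)}.\]
This proves the first assertion.

Put $U_j=\sum_im_{ji}c^\circ_{ji}e^{\lambda_{ji}}(1+h_i)$. Then
\[Q_\theta c-\Pn E(c\mid X)=n^{-1}\sum_{j\in\mathcal G}U_j/V_j+O(|\mathcal B|/n).\]
For small $t_0$ we have $V_j\ge\delta/4$, and always $|U_j|\le2V_j$. By \eqref{eq:psi},
\[|U_j/V_j-U_j|\le C\{\psi(U_j)+\psi(V_j-1)\}.\]
Both $|U_j-\rho_j(c^\circ)|$ and $|V_j-1-\rho_j(1)|$ are at most $C\sum_im_{ji}(t+|h_i|)$. Jensen's inequality bounds the last display by
\[C\Big\{\rho_j(c^\circ)^2+\rho_j(1)^2+t^2+\sum_im_{ji}\psi(h_i)\Big\}.\]
Summing over $\mathcal G$, we may replace $U_j/V_j$ by $U_j$ at a cost of $Ct^2+W$.

Since $e^{\lambda_{ji}}=1+\vartheta^\T s_{ji}+O(t^2)$,
\begin{align*}
\sum_{j\in\mathcal G}U_j={}&n\mu_\theta\overline{c^\circ}+\sum_i\sigma_i(c^\circ)+\sum_ih_i\{\sigma_i(c^\circ)+O(t)\}\\
&+\vartheta^\T\sum_i\{u_i\overline{c^\circ s}(Z_i)+\sigma_i(c^\circ s)\}+O(nt^2).
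\end{align*}
The second term is controlled by Lemma \ref{lem:trim}(c). The third is controlled by \eqref{eq:psi}, because the factor multiplying $h_i$ is bounded. In the fourth, the average of $u_i\overline{c^\circ s}(Z_i)$ has mean $E(c^\circ s)$ and variance $O(n^{-1})$. The inequality $t|x|\le t^2+|x|^2$ and Lemma \ref{lem:trim}(b) now give \eqref{eq:master}.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $|a|\le M$ and $\tau=\|(|\tilde a|-M)_+\|_2$. Then
\[\big|\mu_\theta a-\Pn B\tilde a+\vartheta^\T\eta(v\tilde a)\big|\le M(Ct^2+W)+\tau(Ct+W^{1/2}).\]
\end{lemma}
\begin{proof}
Write $\tilde a=b_1+b_2$, where $b_1$ is $\tilde a$ truncated at $\pm M$. For $c(x,z)=b_1(z)$, equation \eqref{eq:self} gives $Q_\theta c=\mu_\theta b_1$. Also $\overline{c^\circ}=b_1-Ab_1$, and $E(c^\circ s)=-\eta(vb_1)$ because $E(s\mid Z)=0$. By \eqref{eq:master},
\[|\mu_\theta Ab_1-\Pn Bb_1+\vartheta^\T\eta(vb_1)|\le M(Ct^2+W).\]
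We may assume $\tau>0$. The function $a_2=Ab_2=a-Ab_1$ satisfies $|a_2|\le2M$ and $\|a_2\|_2\le\tau$, and
\[\mu_\theta a_2-\Pn Bb_2=\Pn(ua_2-Bb_2)+n^{-1}\sum_iu_ih_ia_2(Z_i).\]
The first term has mean zero and variance at most $C\tau^2/n$. Splitting at $|h_i|=1$, the second is at most
\[(\Pn a_2^2)^{1/2}(Ct^2+W)^{1/2}+M(Ct^2+W)\]
in absolute value. Since ${\rm var}(\Pn a_2^2)\le4M^2\tau^2/n$, we have $(\Pn a_2^2)^{1/2}\le\tau+|\Pn a_2^2-\eta a_2^2|/\tau\le\tau+MW^{1/2}$. Finally, $|\eta(vb_2)|\le C\tau$.
\end{proof}

\subsection*{Efficiency}
\begin{proof}[Proof of Theorem \ref{thm:finite}]
Use Lemma \ref{lem:linear} with $t=0$ and $M=\max(\sup|a|,\|\tilde a\|_p\epsilon_n^{-1/p})$. For finite $p$,
\[\tau\le\|\tilde a\|_p^{p/2}M^{1-p/2}\le\|\tilde a\|_p\epsilon_n^{1/2-1/p},\]
and $\tau=0$ for $p=\infty$. Take expectations and apply \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
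By Lemma \ref{lem:Lp} and the moment condition, there is $p\in(2,\infty)$ such that $A^{-1}$ is bounded on $L_p$ and $\epsilon_n^{1-1/p}=o(n^{-1/2})$.

\emph{Consistency.} Fix $\theta\ne\theta_0$. Let $\phi(x)$ be bounded above and away from zero, and suppose that $f(z)=E_\theta\{(1-R)\phi\mid Z=z\}$ has supremum below one. Apply Lemma \ref{lem:trim} with $\omega$ proportional to $e^{\lambda_\theta}\phi$ and with $\xi$ small.

We have $\ell_n(\theta)-\ell_n(\theta_0)\le\Phi(\theta,w)-\Phi(\theta_0,u)$. A row in $\mathcal B$ contributes at most $C+\log n$ to this difference. A row in $\mathcal G$ contributes at most
\[\log V_j+2\xi\le\phi(X_j)V_j-1-\log\phi(X_j)+2\xi.\]
By Lemma \ref{lem:trim}(a), $\sum_{\mathcal G}\phi(X_j)V_j\le\sum_iw_i\{f(Z_i)+C\xi\}$, with $C$ free of $\xi$. Maximizing the resulting bound over each $w_i$ separately gives
\begin{align*}
\frac{\ell_n(\theta)-\ell_n(\theta_0)}n\le{}&\Pn\Big[u-1+R\Big\{\lambda_\theta-\log\frac{1-f-C\xi}{\pi}\Big\}-(1-R)\log\phi\Big]\\
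&+2\xi+O_P(\epsilon_n\log n).
\end{align*}
As $n\to\infty$ and then $\xi\to0$, the right side tends to
\[\Psi(\phi)=E\Big[R\Big\{\lambda_\theta-\log\frac{1-f}{\pi}\Big\}-(1-R)\log\phi\Big].\]

We claim that $\Psi(\phi)<0$ for some $\phi$. Let $\pi_\theta(z)=P_\theta(R=1\mid z)$, which is bounded away from zero. Let $P'$ be the mixture of $P_\theta(\cdot\mid z)$ over the finite measure $(\pi/\pi_\theta)\,\d\eta$. For $\phi=1$ we have $1-f=\pi_\theta$. Jensen's inequality gives $\Psi(1)\le0$, with equality only if $P'=P$ on $\{R=1\}$. In that event Condition \ref{c:id} provides $F\subset\{R=0\}$ with $P'(F)\ne P(F)$, since $P'=P$ would also make the mixing measure a probability. The derivative of $\Psi(1+rI_F)$ at $r=0$ is $P'(F)-P(F)$, which proves the claim.

The function $\ell_n/n$ is Lipschitz with a nonrandom constant. Compactness therefore gives $\hat\theta\to\theta_0$ in probability.

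\emph{Expansion.} The profile score is $n^{-1}\dot\ell_n(\theta)=Q_\theta\dot\lambda_\theta=Q_\theta s+(Q_\theta\ddot\lambda_{\theta_0})\vartheta+O(t^2)$. By \eqref{eq:master},
\[Q_\theta s=\Pn\dot l-\mu_\theta v+E(ss^\T-\dot l\,\dot l^\T)\vartheta+O(t^2+W).\]
For any bounded $c$, Lemma \ref{lem:expand} also gives $Q_\theta c=Ec+O(t+W^{1/2}+W)$. Indeed, $\eta\overline{c^\circ}=0$ and $n^{-1}\sum|h_i|=O(t+W^{1/2}+W)$. Since $E\ddot\lambda_{\theta_0}=-E(ss^\T)$,
\[n^{-1}\dot\ell_n(\theta)=\Pn\dot l-\mu_\theta v-E(\dot l\,\dot l^\T)\vartheta+O(t^2+W).\]
Now $v$ is bounded and $\tilde I=E(\dot l\,\dot l^\T)-\eta(\tilde vv^\T)$. Applying Lemma \ref{lem:linear} to the components of $v$, we obtain, for any sufficiently large nonrandom $M$,
\begin{equation}\label{eq:score}
\big|n^{-1}\dot\ell_n(\theta)-\Pn\tilde l+\tilde I\vartheta\big|\le M(Ct^2+W)+M^{1-p/2}(Ct+W^{1/2}).
\end{equation}

First take $M$ to be a large constant. Consistency, $\dot\ell_n(\hat\theta)=0$ and positivity of $\tilde I$ give $\hat\theta-\theta_0=O_P(\epsilon_n^{1/2})$. Next take $M=\epsilon_n^{-1/p}$. The right side of \eqref{eq:score} is then $O_P(\epsilon_n^{1-1/p})=o_P(n^{-1/2})$, uniformly over $t\le|\hat\theta-\theta_0|$. This proves \eqref{eq:theta}. Integration along the segment from $\theta_0$ to $\hat\theta$ gives the chi-squared limit. Lemma \ref{lem:linear} with the same $M$, together with \eqref{eq:norm}, gives \eqref{eq:eta}.
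\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
Here $n\epsilon_n=O(1)$, so $n-n'=O_P(1)$. At $\hat\theta$, Lemma \ref{lem:expand} gives $\sum\psi(h_i)=O_P(1)$ and hence $\sum h_i^2=O_P(1)$. Consequently,
\[n^{1/2}|(\mu_{\hat\theta}-\eta)a|\le n^{1/2}|\Pn(ua)-\eta a|+O_P(1)(\Pn a^2)^{1/2},\]
where the factor $O_P(1)$ is free of $a$. Approximation by bounded functions extends \eqref{eq:eta} to $L_2(\eta)$. A Donsker class with bounded means remains Donsker on multiplication by a bounded function, and its squares are Glivenko--Cantelli in probability (van der Vaart \& Wellner, 1996, Example 2.10.10 and Lemma 2.10.14). Applied to $\mathcal F-\mathcal F$, the display thus gives asymptotic equicontinuity, proving (a).

For (b), we first show that, over all incomplete rows,
\[\max_j\Big|\sum_im_{ji}-1\Big|+\max_j\sum_im_{ji}^2=o_P(1).\]
Split $k$ at a constant $L$. The bounded part is handled by Hoeffding's inequality and a union bound. For the other part, $E\sum_{j,i}m_{ji}^2I(k_{ji}>L)\le\delta^{-1}E\{KI(K>L)\}$. This also bounds the expected sum of the conditional row variances. Apply Chebyshev's inequality with a union bound, and let $L\to\infty$.

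It follows that no row is omitted, with probability tending to one, and that $\max_j|V_j-1|=o_P(1)$. The Glivenko--Cantelli assumption gives $\sup_zn^{-1}\sum_jk(X_j,z)/V_j\le1-\delta+o_P(1)$. The derivative of the log-likelihood towards any new support point is therefore negative. Concavity proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:group}]
In the grouped model, $K$ is at most the reciprocal of the cell probability. Hence $E(K)\le N_n$ and $\epsilon_n=O(n^{-\alpha})$. The grouped $\lambda_\theta$ is the logarithm of an average of $e^{\lambda_\theta}$, so Condition \ref{c:smooth} holds uniformly in $n$. The same is then true of Lemmas \ref{lem:Lp}(a) and \ref{lem:trim}--\ref{lem:linear}.

By martingale convergence, $B_n\to B$ strongly and $\dot l_n\to\dot l$ in $L_2(P)$. Thus $A_n=B^*B_n\to A$ strongly, and $A_n^{-1}\to A^{-1}$ strongly because $A_n\ge\delta$. The efficient informations and influence functions therefore converge. In the consistency argument, take $F$ to be a union of cells of one fixed partition; this is possible because such sets form a generating algebra. Then $\Psi(\phi)$ is unaffected by finer grouping, and the proof of Theorem \ref{thm:main} applies.
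\end{proof}

\subsection*{Sharpness}
We need a deterministic perturbation bound. Consider a model with countably many states and outcomes, kernel $P(x\mid z)$, and $\pi\ge\delta$. Let $\tilde P$ be a finite measure on the outcomes. For a finite measure $\mu$ on the states, put $\hat P_x=\sum_z\mu_zP(x\mid z)$, and let $B_\mu b$ be the conditional mean of $b(Z)$ under $\mu$. Call $\mu$ self-consistent for $\tilde P$ if $\tilde P\ll\hat P$ and $\mu b=\tilde PB_\mu b$ for all bounded $b$. Write $H^2(P,P')=\sum_x(P_x^{1/2}-P_x'^{1/2})^2$.

\begin{lemma}\label{lem:discrete}
Let $\mu$ be self-consistent for $\tilde P$ and put $H=H(\tilde P,P)$. With $a$, $M$, $\tau$ and $b_1$ as in Lemma \ref{lem:linear} and its proof,
\[|(\mu-\eta)a-(\tilde P-P)Bb_1|\le C(MH^2+\tau H),\]
where $C$ depends only on $\delta$.
\end{lemma}
\begin{proof}
A state outside the support of $\mu$ has no complete-case mass under $\tilde P$. Such states therefore have total $\eta$-mass at most $H^2/\delta$. Let $P^\circ$ be the mixture over $\eta$ restricted to the support of $\mu$. Then $H(P^\circ,\tilde P)\le CH$. Self-consistency gives $\sum\hat P=\sum\tilde P$ and $\sum\tilde PP^\circ/\hat P=\sum P^\circ$, so
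\[\sum_{\hat P>0}\{\hat P-(\tilde PP^\circ)^{1/2}\}^2/\hat P=H^2(P^\circ,\tilde P).\]
The left side dominates $H^2\{\hat P,(\tilde PP^\circ)^{1/2}\}$, and the geometric mean lies between $\tilde P$ and $P^\circ$. Hence $H(\hat P,\tilde P)\le CH$. Restricting $H(\hat P,P)$ to complete cases gives $H(\mu,\eta)\le CH$.

As in the identity of van der Laan (1995),
\[\mu Ab_1-\tilde PBb_1=(\hat P-\tilde P)f,\qquad f=(Bb_1-B_\mu b_1)I(\hat P>0).\]
For each $x$, the distance between the vectors $\{\mu_zP(x\mid z)\}^{1/2}$ and $\{\eta_zP(x\mid z)\}^{1/2}$ is multiplied by at most $2\hat P_x^{-1/2}$ when both are normalized. Also $|f(x)|$ is at most $2M$ times the normalized distance. Thus $\hat Pf^2\le16M^2H^2(\mu,\eta)$. For any finite measures,
\[|(P_1-P_2)f|\le2H(P_1,P_2)(P_2f^2)^{1/2}+\sup|f|\,H^2(P_1,P_2).\]
Apply this to $(\tilde P-\hat P)f$ and to $(\mu-\eta)(a-Ab_1)$, and use $\eta Ab_1=PBb_1$.
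\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The construction adds rare, uninformative marks to a simple model. Model I below treats the general case and Model II the compact case.

\emph{Base models.} Fix $q>1$. In Model I the state is a level $l=0,1,\ldots$, with probability $\eta_l\propto q^{-2l}$. Level $l$ produces the incomplete outcome $e_l$ with probability $(1-\delta)/(q+1)$. If $l\ge1$, it produces $e_{l-1}$ with probability $(1-\delta)q/(q+1)$. Otherwise the observation is complete. Given $e_l$, the levels $l$ and $l+1$ have odds $q:1$. This chain is modelled on the radial part of the random walk on a homogeneous tree.

Take $q=e^{2x}$ and define $\beta$ by $\sinh(\beta x)=\{\delta/(1-\delta)\}^{1/2}\cosh x$. By choice of $x$, the number $\beta\ge\beta_\delta$ can be made arbitrarily close to $\beta_\delta$. Put $r=q^{1-\beta}$ and $b_l=(-r)^l$. Then $b\in L_2(\eta)$, and for $l\ge1$,
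\[(Ab)_l=b_l\Big\{\delta-(1-\delta)\frac{(q-r)^2}{r(q+1)^2}\Big\}=b_l\Big\{\delta-(1-\delta)\frac{\sinh^2(\beta x)}{\cosh^2x}\Big\}=0.\]
Since $A$ is one-to-one, $a=Ab$ is a nonzero multiple of the indicator of $F=\{l=0\}$. Moreover, $\eta_l|b_l-b_{l+1}|\asymp\eta_l^{(1+\beta)/2}$.

Model II is defined in the same way, but has only the levels $0$ and $1$ and the single incomplete outcome $e_0$. There we put $a=I_F$ and $b=A^{-1}a$. As $A$ preserves constants, $b_0\ne b_1$.

\emph{Marks.} Enlarge the state to $Z=(l,J_1,J_2,\ldots)$, where under $\eta$ the $J_i$ are uniform on $\{1,\ldots,N_i\}$ and independent of each other and of $l$. When $e_{m_i}$ occurs, it carries a mark $(i,J)$ with probability $c_i$. Here $J=J_i$ if $l=m_i$, whereas $J$ is an independent uniform draw if $l=m_i+1$. An outcome carries at most one mark, and $\sum c_i\le1/2$. Given the outcome, the mark is independent of the level. Hence $B$ and $A$ act on functions of $l$ as before, and still $\tilde a=b$.

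In Model II, the operator $(1-R)B$ restricted to outcomes with no mark of index above $i$ has finite rank. The remainder has squared norm at most $\sum_{i'>i}c_{i'}$. Thus $\kappa$ is compact.

\emph{Parameters.} Fix a small $\zeta>0$ and a sequence $\gamma_i\downarrow0$; we suppress the index $i$. In Model I let $m\to\infty$, $\gamma=\eta_m$ and $c=\gamma^\zeta$. In Model II let $m=0$ and $c=\gamma$. In both put
\[\Delta=c\eta_m|b_m-b_{m+1}|,\quad n=\lceil\Delta^{-2}\gamma^{-\zeta}\rceil,\quad N=\lceil n\eta_m\gamma^{-\zeta}\rceil,\quad\varepsilon=c^2\eta_m\log n.\]
Then $n^{1/2}\Delta\to\infty$, $n\eta_m/N\to0$, and $n\varepsilon$ exceeds a positive power of $n$.

Unmarked outcomes contribute at most $C\sum\eta_l^{1-\alpha}<\infty$ to $E(K^\alpha)$. Marks of index $i$ contribute at most $Cc\eta_m(N/\eta_m)^\alpha$. In the two models this is of order
\[\gamma^{1+\zeta-\alpha(1+\beta+4\zeta)}\quad\text{and}\quad\gamma^{1-\alpha(2+2\zeta)}.\]
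In Model I choose $\zeta$ with $\alpha(1+\beta_\delta+4\zeta)<1$. Then choose $0<\beta'<\beta_\delta\le\beta$ so close together that $\alpha(1+\beta+4\zeta)<1$ and $\beta-\beta'<2\zeta\beta'$, and put $p=2/(1-\beta')$. In Model II choose $\zeta$ with $\alpha(2+2\zeta)<1$, and any finite $p>2$. In each case the displayed exponent is positive, $b\in L_p(\eta)$ by Lemma \ref{lem:Lp}, and
\begin{equation}\label{eq:small}
\varepsilon^{1-1/p}=o(\Delta).
\end{equation}
For Model I, \eqref{eq:small} follows from $(1+2\zeta)(1+\beta')/2>\zeta+(1+\beta)/2$. Finally let $\gamma_i$ decrease so fast that $E(K^\alpha)<\infty$, $N_1\cdots N_{i-1}\le\log n_i$, and $n_i\sum_{i'>i}c_{i'}\to0$.

\emph{Allocation of marked observations.} Take a sample of size $n=n_i$. With probability tending to one it has no mark of index above $i$, and it has a complete case at level $m+1$, so no observation with a mark of index $i$ is omitted. Let $n^*$ count the latter observations. Then $n^*/En^*\to1$ in probability and $En^*\asymp nc\eta_m$. Let $f$ be the average over them of the fitted conditional probability of level $m$. The true conditional probability is $q/(q+1)$.

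For $\hat\eta$, an observation marked $(i,J)$ gives weight to level $m$ only if some complete case has $l=m$ and $J_i=J$. This has probability at most $n\eta_m/N$. Hence $f\to0$ in probability.

An unrestricted maximizer $\mu$ exists, because the likelihood depends on the masses of finitely many sets. Its derivative towards any point $z$ is nonpositive, so $\int g(X_j,\cdot)\,\d\mu\ge g(X_j,z)/n$. For an observation marked $(i,J)$, take $z$ with $l=m$ and $J_i=J$. The fitted probability of level $m+1$ is then at most $nq\mu(l=m+1)/N$. By self-consistency, $\mu(l=m+1)$ is at most the fraction of observations compatible with that level, which is $O_P(\eta_m)$. Hence $f\to1$ in probability.

\emph{The resulting bias.} Form a countable reduced model with state $(l,J_1,\ldots,J_{i-1})$ by erasing all marks of index at least $i$. From now on $P$ and $\Pn$ refer to this model. It has $O(\log n)$ outcomes per level, so
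\[EH^2(\Pn,P)\le\sum_x\min(2P_x,n^{-1})=O(n^{-1}\log^2n).\]
Construct $\tilde P=\Pn-D'+D$ as follows. The measure $D'$ removes the omitted observations. The signed measure $D$ replaces each observation with a mark of index $i$ by fractional complete cases, according to its fitted conditional probabilities. Let $\mu$ be the marginal on the reduced states of either $(n'/n)\hat\eta$ or the unrestricted estimator. The likelihood of every other incomplete observation depends only on the reduced state, so $\mu$ is self-consistent for $\tilde P$.

An outcome $e_l$ is omitted only if level $l+1$ has no complete case. The expected number omitted is thus at most $C\sum_ln\eta_l(1-\delta\eta_{l+1})^{n-1}=O(1)$. The measure $D$ has total variation $O_P(c\eta_m)$ and is carried by outcomes with $P_x\ge\eta_m/(C\log n)$. Since $\{(1+h)^{1/2}-1\}^2\asymp\psi(h)$ for $h\ge-1$, \eqref{eq:psi} gives
\[H^2(\tilde P,P)\le C\Big\{H^2(\Pn,P)+\sum_xD'_x+\sum_xD_x^2/P_x\Big\}=O_P(\varepsilon).\]

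Apply Lemma \ref{lem:discrete} with $M=\varepsilon^{-1/p}$. As $|b_l|\le\|b\|_p\eta_l^{-1/p}$ and $c^2\log n\to0$, the truncation eventually leaves $b_m$ and $b_{m+1}$ unchanged. Also $(\Pn-P)Bb_1=O_P(n^{-1/2})$ and $D'Bb_1=O_P(M/n)$. Therefore
\[(\mu-\eta)a=\frac{n^*}{n}\Big(f-\frac q{q+1}\Big)(b_m-b_{m+1})+O_P(n^{-1/2}+\varepsilon^{1-1/p}).\]
For both estimators the first term has exact order $\Delta$. The remainder is $o_P(\Delta)$ by \eqref{eq:small}, and normalizing $\mu$ changes $\mu a$ by $O_P(n^{-1})$. Since $n^{1/2}\Delta\to\infty$, the theorem follows.
\end{proof}

\section*{References}
\begin{description}
\item[] Bickel, P. J. \& Ritov, Y. (1993). Efficient estimation using both direct and indirect observations. \emph{Teor. Veroyatnost. i Primenen.} 38, 233--258.
\item[] Haase, M., Kunstmann, P. C. \& Vogt, H. (2016). On the numerical range of generators of symmetric $L_\infty$-contractive semigroups. arXiv:1603.08862.
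\item[] Krasnosel'skii, M. A. (1960). On a theorem of M. Riesz. \emph{Soviet Math. Dokl.} 1, 229--231.
\item[] Lawless, J. F., Kalbfleisch, J. D. \& Wild, C. J. (1999). Semiparametric methods for response-selective and missing data problems in regression. \emph{J. R. Statist. Soc.} B 61, 413--438.
\item[] Mao, L. (2018). A unified approach to calculation of information operators in semiparametric models. arXiv preprint.
\item[] Mart\'in, M., Mer\'i, J. \& Popov, M. (2011). On the numerical index of real $L_p(\mu)$-spaces. \emph{Israel J. Math.} 184, 183--192.
\item[] Murphy, S. A. \& van der Vaart, A. W. (2001). Semiparametric mixtures in case-control studies. \emph{J. Mult. Anal.} 79, 1--32.
\item[] Rigollet, P. \& Stromme, A. J. (2025). On the sample complexity of entropic optimal transport. \emph{Ann. Statist.} 53, 61--90.
\item[] van der Laan, M. J. (1995). An identity for the nonparametric maximum likelihood estimator in missing data and biased sampling models. \emph{Bernoulli} 1, 335--341.
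\item[] van der Laan, M. J. (1996). Efficient estimation in the bivariate censoring model and repairing NPMLE. \emph{Ann. Statist.} 24, 596--627.
\item[] van der Laan, M. J. \& Gill, R. D. (1999). Efficiency of the sieved-NPMLE in CAR-censored data models. \emph{Math. Methods Statist.} 8, 251--276.
\item[] van der Vaart, A. W. (1994). Maximum likelihood estimation with partially censored data. \emph{Ann. Statist.} 22, 1896--1916.
\item[] van der Vaart, A. W. \& Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. New York: Springer.
\item[] Vardi, Y. \& Zhang, C.-H. (1992). Large sample study of empirical distributions in a random-multiplicative censoring model. \emph{Ann. Statist.} 20, 1022--1039.
\item[] Zhang, Z. \& Rockette, H. E. (2005). On maximum likelihood estimation in parametric regression with missing covariates. \emph{J. Statist. Plan. Infer.} 134, 206--223.
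\item[] Zou, Y., Hu, H., Kremling, G. \& N\"af, J. (2026). Asymptotics of nonparametric estimation under general non-monotone MAR missingness: a nonparametric maximum likelihood approach. arXiv:2608.10113.
\end{description}
\end{document}
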